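\documentclass[10pt]{amsart}
\usepackage[left=2.8cm,right=2.8cm,top=2.2cm,bottom=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{para}[thm]{}
\numberwithin{equation}{thm}

\newcommand{\bb}{\mathbb}
\newcommand{\ca}{\mathcal}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Zb}{\overline{\mathbb{Z}_p}}
\newcommand{\Qb}{\overline{\mathbb{Q}_p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\rr}{\mathrm{R}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\RH}{\mathrm{RH}}
\newcommand{\al}{\mathrm{al}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\hen}{\mathrm{h}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\I}{\mathbf{I}}
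\newcommand{\D}{\mathbf{D}}
\newcommand{\B}{\overline{\mathscr{B}}}
\newcommand{\OO}{\mathscr{O}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator*{\colim}{colim}

\title[Cohomological Descent for Faltings Ringed Sites of Open Varieties]{Integral Cohomological Descent for Faltings Ringed Sites of Open Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tongmu He proved that the structural sheaf of the Faltings site of $Y\to X$ satisfies cohomological descent from a v-site, modulo powers of $p$ and up to almost isomorphism, when $Y$ is the whole generic fibre. We determine what happens for an arbitrary quasi-compact open subscheme $Y$ of the generic fibre. Descent holds if and only if the Faltings site computes mod $p$ \'etale cohomology along the special fibre after every smooth base change. It then holds without almost mathematics, and for all torsion coefficients.

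We verify this condition, on every integral model, for toroidal boundaries and for arbitrary curves on normal surfaces. The required coverings come from a theorem on gerbes over $p$-henselian rings. We show that descent fails for a quadric cone in dimension three, and that it can depend on the model. As an application, we extend Faltings' comparison theorem to open varieties with arbitrary proper models.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\begin{para}
In Faltings' approach to $p$-adic Hodge theory \cite{Fal02,AGT16,AG20}, a variety $Y$ is studied through a ringed site attached to an integral model $X$. The variety may be smaller than the generic fibre of $X$, provided that the pair is logarithmically smooth. The cohomological descent theorem of \cite{He} removes all smoothness assumptions on the model, but it requires the boundary to be empty. In this article we find the exact range of validity of that theorem, and we show that throughout this range its conclusion holds integrally.
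\end{para}

\begin{para}\label{setting}
Let $Y\to X$ be a morphism of coherent (i.e.\ quasi-compact and quasi-separated) schemes. We assume that the integral closure $X^Y$ of $X$ in $Y$ is a $\bb Z_p$-scheme, and that $Y\to X^Y$ is an open immersion with image in the generic fibre $Z=X^Y[1/p]$. We call $Z\setminus Y$ the \emph{boundary}.

The Faltings site $\E_{Y\to X}$ consists of the morphisms $V\to U$ with $U$ coherent and \'etale over $X$ and $V$ finite \'etale over $Y\times_XU$. It carries the covanishing topology and the sheaf of rings $\B(V\to U)=\ca O(U^V)$. The site $\I_{Y\to X^Y}$ consists of the coherent $X^Y$-schemes which are integrally closed in the preimage of $Y$. It carries the v-topology and the sheaf $\OO$ associated to $T\mapsto\ca O(T)$. Sending $V\to U$ to $V$ and to $U^V$ defines morphisms of sites (\cite[7.8, 8.6]{He})
\[
Y_\et\stackrel{\psi}{\longrightarrow}\E_{Y\to X}\stackrel{\varepsilon}{\longleftarrow}\I_{Y\to X^Y}.
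\]
For an abelian sheaf $\bb L$ on $\E_{Y\to X}$, we get the \emph{descent morphism}
\begin{equation}\label{descent}
\bb L\otimes_{\bb Z}\B\longrightarrow\rr\varepsilon_*(\varepsilon^{-1}\bb L\otimes_{\bb Z}\OO).
\end{equation}
The main theorem of \cite[1.12]{He} says that \eqref{descent} is an almost isomorphism if $X^Y$ lies over $\Zb$, if $Y=Z$, and if $\bb L$ is finite locally constant. Below, ``almost'' refers to the radical of $p\B$; over $\Zb$ this is the usual notion.
\end{para}

\begin{para}\label{points}
Let $s$ be a geometric point of $X$ with strict localization $X_{(s)}$. A geometric point of the Milnor tube $Y_{(s)}=Y\times_XX_{(s)}$ defines a point $\xi$ of the Faltings topos, and a universal covering $W$ of a connected component of $Y_{(s)}$. Let $S=\spec(A)$ be the integral closure of $X_{(s)}$ in $W$. Then $W$ is open in $S_\eta=\spec(A[1/p])$. We call $\xi$ \emph{special} if $s$ has characteristic $p$.

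We call a geometric point $x$ of $S_\eta$ \emph{analytic} if it is the generic point of a morphism $\spec(\ca V)\to S$, where $\ca V$ is a valuation ring of height $1$ and of mixed characteristic $(0,p)$. We set $W_{(x)}=W\times_SS_{(x)}$.
\end{para}

\begin{thm}[{cf.\ \ref{criterion}}]\label{main}
Under the assumptions in {\rm\ref{setting}}, the following conditions are equivalent:
\begin{enumerate}
\item The morphism \eqref{descent} is an isomorphism for every torsion abelian sheaf $\bb L$.
\item The morphism $\B/p\B\to\rr\varepsilon_*(\OO/p\OO)$ is an almost isomorphism.
\item For every special point $\xi$ and every analytic point $x$ of $S_\eta$, we have $H^q(W_{(x)},\Fp)=0$ for $q>0$.
\item For every coherent smooth $X$-scheme $X'$, the sheaves $\rr^q\psi_*\Fp$ $(q>0)$ on $\E_{Y\times_XX'\to X'}$ vanish at all special points.
\end{enumerate}
In {\rm(4)}, it suffices to take $X'=\bb A^2_X$.
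\end{thm}

Condition (4) says that the Milnor tubes of $X'$ in characteristic $p$ are $K(\pi,1)$ for $p$-torsion coefficients. Thus cohomological descent is equivalent to a stable form of the $K(\pi,1)$ property on which Faltings' comparison morphism rests. Condition (3) is the one that we can check.

\begin{thm}[{cf.\ \ref{toroidal} and \ref{surfaces}}]\label{main-classes}
The conditions of {\rm\ref{main}} hold, with no further assumption on the model $X$, in each of the following cases:
\begin{enumerate}
\item The boundary has a Noetherian open neighborhood $Z_0\subseteq Z$ which underlies a regular fine and saturated log scheme with trivial locus $Y\cap Z_0$.
\item The scheme $Z$ is a normal surface of finite type over an algebraically closed field, and the boundary has pure codimension $1$.
\end{enumerate}
In both cases, $\rr^q\psi_*\bb F=0$ for every finite locally constant abelian sheaf $\bb F$ on $Y_\et$ and every $q>0$.
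\end{thm}

Case (1) contains the empty boundary in an arbitrary $Z$, normal crossings divisors, and toroidal embeddings with or without self-intersections. Some hypothesis on the boundary is necessary, and no criterion can be stated in terms of the generic fibre alone.

\begin{prop}[{cf.\ \ref{cone} and \ref{model}}]\label{main-counter}
\leavevmode
\begin{enumerate}
\item The conditions of {\rm\ref{main}} fail for $X=\bb A^3_{\Zb}$ and the boundary $t_1^2+t_2^2+t_3^2=0$.
\item There is a (non-normal) surface $Z$ over $\Qb$, with an open subscheme $Y$, having two models $X_1$ and $X_2$ such that the conditions hold for $X_2$ and fail for $X_1$. The identity of $Z$ extends to a projective morphism $X_2\to X_1$.
\end{enumerate}
\end{prop}

We do not know whether the conditions can depend on the model when $Y$ is smooth. Nor do we know whether $X'=X$ suffices in \ref{main}.(4) when $X$ is of finite type over $\Zb$.

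\begin{cor}[{cf.\ \ref{comparison}}]\label{main-comparison}
Let $\ca V$ be a valuation ring extension of $\Zb$ with algebraically closed fraction field, and let $X$ be a proper $\ca V$-scheme of finite presentation. Let $Y\subseteq X[1/p]$ be a quasi-compact open subscheme satisfying the conditions of {\rm\ref{main}}. Then, for every finite locally constant abelian sheaf $\bb F$ on $Y_\et$, there is a canonical isomorphism
\[
\RG(Y_\et,\bb F)\otimes^{\mathrm L}_{\bb Z}\ca V\stackrel{\sim}{\longrightarrow}\RG(\E_{Y\to X},\psi_*\bb F\otimes_{\bb Z}\B).
\]
\end{cor}

\begin{para}
We recall the closest earlier results. For a normal crossings boundary given by global equations, \cite[8.24]{He} uses Abhyankar's lemma to compute the cohomology of $\B/p^n\B$ on perfectoid objects, up to almost isomorphism. The acyclicity of $\psi$ is due to Achinger for log smooth models with smooth generic fibre \cite{Ach15} (cf.\ \cite[4.4.2]{AG20}), and for arbitrary models with empty boundary \cite{Ach17}. On the analytic side, Shao \cite{Sha26} recently proved that the Kummer \'etale cohomology of $\ca O^+/p^n$ on a log smooth adic space is almost isomorphic to the \'etale cohomology of its trivial locus. That statement involves no model.
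\end{para}

\begin{para}
Our proofs have two parts. The first expresses the cohomology of $\OO/p\OO$ through the direct image of $\Fp$ along $W\to S$. We treat the almost category by \cite[11.11]{He}, and the reduced special fibre by the Riemann--Hilbert functor of Bhatt--Lurie in characteristic $p$ \cite{BL19}. This part is modelled on their $p$-adic Riemann--Hilbert functor and its use by Bhatt \cite[\S3]{Bha20}. The reduction to valuation rings follows Bhatt--Mathew \cite{BM21}.

The second part constructs finite coverings of Milnor tubes with prescribed monodromy along the boundary. Charts for the boundary exist only locally on $Z$, not locally on $X$, so Kummer coverings are not directly available. We glue them by the following result.
\end{para}

\begin{thm}[{cf.\ \ref{gerbe}}]
Let $B$ be a $\Zb$-algebra, henselian along $pB$, such that every finite \'etale covering of $\spec(B[1/p])$ has a section. Then every constructible gerbe on $\spec(B[1/p])$ is neutral.
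\end{thm}

For gerbes banded by $\Fp$-sheaves, this follows from the bound of Bhatt--Scholze on the cohomological dimension of perfectoid rings \cite[11.1]{BS22}. We need the non-abelian case, and our use of it resembles Pardon's theorem on orbispaces \cite{Par22}.

\begin{para}
Section \ref{sec:finitary} computes the cohomology of $\OO$ with a boundary, and section \ref{sec:split} proves the theorem on gerbes. They are combined in section \ref{sec:criterion} to prove the criterion. Section \ref{sec:classes} verifies it in the cases of \ref{main-classes}, and section \ref{sec:counter} gives the counterexamples. The comparison theorem is deduced in section \ref{sec:comparison}.
\end{para}

\section{Notation and Conventions}

\begin{para}
We cite \cite{He} in the version whose descent theorem is numbered 1.12. A \emph{limit} of schemes is a cofiltered limit of coherent schemes with affine transition morphisms. We write $\m$ for the maximal ideal of $\Zb$. For a scheme $T$ we set $T_\eta=T[1/p]$, and $T_0=T\otimes_{\Zb}\Zb/\m$ if $T$ lies over $\Zb$. The henselization of a ring $B$ along $pB$ is denoted by $B^\hen$. An \'etale sheaf and its pullbacks are denoted by the same letter.

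A scheme, connected or not, is called \emph{simply connected} if every finite \'etale covering of it has a section. A ring is \emph{absolutely integrally closed} (a.i.c.) if every monic polynomial over it is a product of linear factors. This property passes to quotients and localizations, and local a.i.c.\ rings are strictly henselian. A \emph{valuative scheme} is the spectrum of an a.i.c.\ valuation ring.
\end{para}

\begin{para}\label{stacks}
Whether a pair $(B,J)$ is henselian depends only on the non-unital ring $J$ (\cite[09XI]{Stacks}). A stack in groupoids on a small \'etale site is \emph{ind-finite} if its sheaves of automorphisms are ind-finite. Such stacks are stable under pullback and under direct image by coherent morphisms.

We use the following combination of Gabber's affine base change theorem and the proper base change theorem for stacks (\cite{Gab94}, \cite[XX]{ILO14}, cf.\ \cite{HHW}). If $(B,J)$ is a henselian pair, $T$ a proper $B$-scheme and $\ca T$ an ind-finite stack on $T_\et$, then
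\begin{equation}\label{gabber}
\Gamma(T,\ca T)\longrightarrow\Gamma(T\otimes_BB/J,\ca T)
\end{equation}
is an equivalence.
\end{para}

\begin{para}
Derived categories $\D$ are regarded as $\infty$-categories. A complex of sheaves of $\Fp$-modules in degrees $\geq0$ on a site is identified with its functor of derived sections, a sheaf with values in $\D^{\geq0}(\Fp)$. Recall that in $\D^{\geq0}$ the fibre of $\mathrm{Tot}\to\mathrm{Tot}_n$ lies in $\D^{>n}$. Hence totalizations in $\D^{\geq0}$ commute with filtered colimits, and with exact functors preserving $\D^{\geq0}$.
\end{para}

\section{Finitary Sheaves on the v-site}\label{sec:finitary}

\begin{para}
Let $j:W\to S$ be an open immersion of coherent schemes with $S=S^W$, and set $\I=\I_{W\to S}$. For a coherent $S$-scheme $T$, we put $T^\circ=W\times_ST$ and $\overline T=T^{T^\circ}$. The functor $T\mapsto\overline T$ takes values in $\I$, and it preserves fibred products, limits and v-coverings (\cite[3.18, 3.26]{He}). A valuative $S$-scheme $T$ lies in $\I$ exactly when $T^\circ\neq\emptyset$. A presheaf is called \emph{finitary} if it turns limits of schemes into colimits.
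\end{para}

\begin{lem}\label{finitary}
Let $\ca P$ be a finitary abelian presheaf on $\I$, with associated sheaf $\ca P^{\mathrm a}$.
\begin{enumerate}
\item The presheaves $T\mapsto H^q(T,\ca P^{\mathrm a})$ are finitary.
\item If $T\in\I$ is valuative, then $\RG(T,\ca P^{\mathrm a})=\ca P(T)$.
\item A section of $\ca P^{\mathrm a}$ whose pullbacks to all valuative objects vanish is zero.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\{T_i\to T\}$ be a finite covering family in $\I$. Write $T_i=\lim T_{i\lambda}$ with $T_{i\lambda}$ of finite presentation over $T$. The families $\{T_{i\lambda}\to T\}$ are h-coverings, and $T_i=\lim\overline{T_{i\lambda}}$. Every morphism from $T_i$ to a $T$-scheme of finite presentation factors through some $T_{i\lambda}$. Hence, for any finitary presheaf $\ca Q$,
\[
\check H^n(T,\ca Q)=\colim\check H^n(\{\overline{T'_i}\to T\},\ca Q),
\]
where $\{T'_i\to T\}$ runs through the h-coverings. These coverings and their refinements descend along limits (\cite[3.4]{He}), so $\check H^n(-,\ca Q)$ is finitary. If $T$ is valuative, every h-covering has a section by \cite[3.4.(2)]{He} and the valuative criterion. In that case $\check H^*(T,\ca Q)=\ca Q(T)$. Applying this twice gives (1) and (2) in degree $0$.

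Let $\ca J^\bullet$ be an injective resolution of $\ca P^{\mathrm a}$, with cohomology presheaves $\ca H^q$. For $q>0$ we have $\check H^0(T,\ca H^q)=0$. Thus $H^q(T,\ca P^{\mathrm a})$ is the \v Cech hypercohomology in degree $q$ of the complex of presheaves $\tau_{<q}\ca J^\bullet$. This gives (1) by induction on $q$. For valuative $T$ it follows that $\ca H^q(T)=\check H^0(T,\ca H^q)=0$, whence (2).

For (3), apply \cite[3.25]{He} to the finitary subpresheaf generated by the section.
\end{proof}

In particular, a morphism of finitary presheaves with values in $\D^{\geq0}(\Fp)$ induces an isomorphism of the associated sheaves as soon as it is an isomorphism on valuative objects.

\begin{defn}\label{theory}
A \emph{cohomology theory} over $S$ is a functor $(T,K)\mapsto\Phi(T,K)\in\D^+(\Fp)$, where $T$ is a coherent $S$-scheme and $K\in\D^+(T_\et,\Fp)$. Thus a morphism $f:T'\to T$ together with $f^{-1}K\to K'$ induces $\Phi(T,K)\to\Phi(T',K')$. We require the following:
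\begin{enumerate}
\item The functor $\Phi(T,-)$ is exact and $\Fp$-linear, and it preserves $\D^{\geq0}$.
\item The presheaf $U\mapsto\Phi(U,K)$ on quasi-compact open subschemes of $T$ is a sheaf.
\item If $T=\lim T_\lambda$ and $K$ is the colimit of the pullbacks of a compatible system $K_\lambda\in\D^{\geq0}$, then $\Phi(T,K)=\colim\Phi(T_\lambda,K_\lambda)$.
\item If $f:T'\to T$ is proper of finite presentation, then $\Phi(T,\rr f_*K')\to\Phi(T',K')$ is an isomorphism.
\end{enumerate}
\end{defn}

By (3), property (4) also holds for integral morphisms, since they are limits of finite morphisms of finite presentation.

\begin{lem}\label{sheaf}
Let $\Phi$ be a cohomology theory over $S$, and let $Q$ be a finitary sheaf on $\I$ with values in $\D^{\geq0}(\Fp)$. For a coherent $S$-scheme $T$, let $Q_T$ be the complex $U\mapsto Q(\overline U)$ on $T_\et$. Then $\Phi Q:T\mapsto\Phi(T,Q_T)$ is a finitary sheaf on $\I$.
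\end{lem}

\begin{proof}
We first regard $\Phi Q$ as a presheaf on all coherent $S$-schemes. It is a Zariski sheaf by (2). It is finitary by (3), since $Q_T$ is the colimit of the pullbacks of the $Q_{T_\lambda}$ when $T=\lim T_\lambda$.

If $f_\bullet:T_\bullet\to T$ is the \v Cech nerve of a proper surjection of finite presentation, then $Q_T=\mathrm{Tot}\,\rr f_{\bullet*}Q_{T_\bullet}$. By (1) and (4), we get $\Phi Q(T)=\mathrm{Tot}\,\Phi Q(T_\bullet)$. These coverings and the Zariski coverings generate the h-topology, so $\Phi Q$ is an h-sheaf. As v-coverings are limits of h-coverings, it is a v-sheaf.

Finally, $Q_T$ is the direct image of $Q_{\overline T}$ under the integral morphism $\overline T\to T$. So $\Phi Q(T)=\Phi Q(\overline T)$, and the restriction of $\Phi Q$ to $\I$ is a sheaf.
\end{proof}

\begin{para}\label{KI}
For $K\in\D^{\geq0}(W_\et,\Fp)$, the functor $K_\I:T\mapsto\RG(T^\circ,K)$ is a finitary sheaf on $\I$ (\cite[3.9]{He}). The complex $(K_\I)_T$ is the derived direct image of $K$ along $T^\circ\to T$. If $F$ is a sheaf on $W_\et$, then $F_\I$ is the abelian sheaf $T\mapsto\Gamma(T^\circ,F)$ placed in degree $0$ (\cite[3.27]{He}). The same holds for any torsion sheaf $F$.
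\end{para}

\begin{para}\label{examples}
We use three cohomology theories. For a closed subscheme $S'\subseteq S$, we set
\[
\Phi_{S'}(T,K)=\RG(T\times_SS',K).
\]
Here (4) is the proper base change theorem. For the other two, assume that $S$ is a $\Zb$-scheme.

The second theory is defined on the site with empty boundary:
\[
\Phi^\al(T,K)=\m\otimes_{\Zb}\RG\bigl(\I_{T_\eta\to T^{T_\eta}},(K|_{T_\eta})_\I\otimes_{\bb Z}\OO\bigr).
\]
Properties (1) and (2) are clear, as $\OO$ is flat over $\Zb$, and (3) follows from \ref{finitary}. For $f$ proper of finite presentation and a torsion sheaf $F$ on $T'_\eta$, the morphism $(\rr f_{\eta*}F)_\I\otimes\OO\to\rr f_{\I*}(F_\I\otimes\OO)$ is an almost isomorphism by \cite[11.11, 11.12]{He}. This gives (4).

For the third theory, recall the functor $\RH$ of Bhatt--Lurie from \'etale $\Fp$-sheaves on an $\Fp$-scheme to quasi-coherent sheaves with bijective Frobenius. It is exact, commutes with colimits, and sends $\Fp$ to the perfection of $\ca O$. It turns pullback into the perfection of pullback, and it commutes with higher direct images along proper morphisms of finite presentation (\cite[1.0.2, 6.2.2, \S6.4, 10.5.6]{BL19}). Together with proper base change, these properties show that
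\[
\Phi^\red(T,K)=\RG(T_0,\RH(K|_{T_0}))
\]
is a cohomology theory.
\end{para}

\begin{para}\label{unit}
Put $N^\al=\m/p\m$ and $N^\red=\Zb/\m$. There is an exact sequence
\begin{equation}\label{devissage}
0\longrightarrow N^\red\stackrel{p}{\longrightarrow}N^\al\longrightarrow\Zb/p\Zb\longrightarrow N^\red\longrightarrow0.
\end{equation}
Let $(\Phi,N)$ be $(\Phi^\al,N^\al)$ or $(\Phi^\red,N^\red)$. The obvious map $\ca O(T)\otimes_{\Zb}N\to H^0\Phi(T,\Fp)$ induces a natural morphism
\[
\mu:\RG(T,K)\otimes_{\Fp}(\ca O(T)\otimes_{\Zb}N)\longrightarrow\Phi(T,K).
\]
It is an isomorphism if $T$ is valuative and $K$ is a derived direct image from a nonempty quasi-compact open subscheme $U$ of $T_\eta$. For $\Phi^\al$, this is \ref{finitary}.(2). For $\Phi^\red$, note that $U$ is contained in every localization of $T$ at a point of $T_0$. Hence $K|_{T_0}$ is constant with value $\RG(T,K)$. Moreover, $\ca O(T_0)$ is perfect.
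\end{para}

\begin{prop}\label{formula}
Assume that $S$ is a $\Zb$-scheme and that $W\subseteq S_\eta$. Let $(\Phi,N)$ be as in {\rm\ref{unit}}, and let $F$ be a sheaf of $\Fp$-modules on $W_\et$. Then $\mu$ induces an isomorphism
\[
\RG\bigl(\I,F_\I\otimes_{\Fp}(\OO\otimes_{\Zb}N)\bigr)\stackrel{\sim}{\longrightarrow}\Phi(S,\rr j_*F).
\]
\end{prop}

\begin{proof}
The coefficient sheaf on the left is associated to the finitary presheaf $T\mapsto\RG(T^\circ,F)\otimes(\ca O(T)\otimes N)$. The morphism $\mu$ maps this presheaf to $\Phi F_\I$, which is a finitary sheaf by \ref{sheaf}. It is an isomorphism on valuative objects by \ref{unit}.
\end{proof}

\section{Split Algebras and Their Gerbes}\label{sec:split}

The next lemma adapts the patching argument of Gabber for the cohomology of a.i.c.\ rings (\cite{Gab94}, \cite[\'Etale Cohomology]{Stacks}). The use of null sequences in \ref{split} follows Gabber and Bouthier--\v Cesnavi\v cius \cite{BC22}.

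\begin{lem}\label{charp}
The spectrum of an a.i.c.\ $\Fp$-algebra $C$ is simply connected.
\end{lem}

\begin{proof}
Let $C'$ be a finite \'etale $C$-algebra of constant degree $d$. Let $I$ be the set of $f\in C$ such that $C'[1/f]\cong C[1/f]^d$. It is stable under multiplication by $C$. It is contained in no prime ideal, as the local rings of $C$ are strictly henselian. So it suffices to show that $f+g\in I$ for $f,g\in I$. After inverting $f+g$, we may assume that $(f,g)=C$.

Choose a homomorphism $\bb F_q\to C$ with $q\geq d$. Let $\sigma_0\in C'[1/f]$ and $\tau_0\in C'[1/g]$ take $d$ distinct values in $\bb F_q$ on the $d$ factors. For large $n$, the elements $f^n\sigma_0$ and $g^n\tau_0$ come from elements $\sigma\in fC'$ and $\tau\in gC'$. Since $C$ is a.i.c., there are $a,b\in C$ with
\[
(af^n)^{q-1}-(bg^n)^{q-1}=1.
\]
The values of $\theta=a\sigma+b\tau$ at two distinct points of a geometric fibre differ by $\alpha af^n+\beta bg^n$ for some $\alpha,\beta\in\bb F_q^\times$. This is nonzero by the displayed equation. Hence $\theta$ generates $C'$ and its characteristic polynomial is separable. That polynomial is a product of linear factors, so $C'\cong C^d$.
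\end{proof}

\begin{prop}\label{split}
Let $B$ be a $p$-torsion free $\Zb$-algebra, henselian along $pB$ and integrally closed in $B[1/p]$. The following conditions are equivalent:
\begin{enumerate}
\item The scheme $\spec(B[1/p])$ is simply connected.
\item The ring $B/p^nB$ is a.i.c.\ for every $n\geq1$.
\item The ring $B/pB$ is a.i.c.
\end{enumerate}
\end{prop}

\begin{proof}
(1)$\Rightarrow$(2). Let $P\in B[t]$ be monic of positive degree. Put $e=p^{n+1}$ and $G=P^e-p^{ne}t$. Let $B'$ be the integral closure of $B$ in $B[1/p][t]/(G)$. The element $y=P/p^n$ satisfies $y^e=t$, so it lies in $B'$. Moreover,
\[
G'=p^{ne}(py^{e-1}P'-1).
\]
As $p$ lies in the Jacobson radical of $B'$, the algebra $B[1/p][t]/(G)$ is finite \'etale over $B[1/p]$. A section maps $B'$ into $B$. The image $b$ of $t$ then satisfies $P(b)\in p^nB$.

(2)$\Rightarrow$(3) is trivial.

(3)$\Rightarrow$(1). The Frobenius $B/p^{1/p}B\to B/pB$ is bijective, so $\widehat B[1/p]$ is perfectoid. Its tilt is $R[1/\varpi]$, where $R=\varprojlim_{\mathrm{Frob}}B/pB$ is perfect, $\varpi$-torsion free and $\varpi$-adically complete, with $R/\varpi R=B/pB$. The rings $B[1/p]$ and $R[1/\varpi]$ have equivalent categories of finite \'etale algebras (\cite[5.4.53]{GR03}, \cite[5.25, 7.9]{Sch12}). By Frobenius, $R/\varpi^kR$ is a.i.c.\ for every $k$.

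Let $R^*=\prod_{\bb N}R/\bigoplus_{\bb N}R$ and $J=\bigcap_k\varpi^kR^*$. Then $J=\varpi J$ is a henselian ideal of $R^*$, hence also of $R^*[1/\varpi]$. Given a sequence of monic polynomials $P_k\in R[t]$ of the same positive degree, choose $r_k$ with $P_k(r_k)\in\varpi^kR$. This shows that $R^*/J$ is a.i.c.

By \ref{charp}, a finite \'etale covering of $\spec(R[1/\varpi])$ acquires a section over $R^*[1/\varpi]/J$, and thus over $R^*[1/\varpi]$. By finite presentation, it has a section over $(\prod_{k\geq k_0}R)[1/\varpi]$ for some $k_0$. Projecting to one factor gives a section over $R[1/\varpi]$.
\end{proof}

\begin{defn}
A $\Zb$-algebra is \emph{split} if it satisfies the assumptions and the equivalent conditions of \ref{split}.
\end{defn}

\begin{lem}\label{stable}
Let $B$ be split, and let $B_1$ be a $p$-torsion free $B$-algebra such that $B_1[1/p]$ is a quotient of a localization of $B[1/p]$. Then $B_1^\hen[1/p]=B_2[1/p]$ for a split algebra $B_2$.
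\end{lem}

\begin{proof}
Henselization commutes with integral base change, so we may assume that $B_1$ is integrally closed in $B_1[1/p]$. Then $B_1^\hen$ has the same property, and it suffices to show that $B_1/pB_1$ is a.i.c.

Let $P\in B_1[t]$ be monic of degree $d>0$. Choose $g\in B$, invertible in $B_1[1/p]$, such that $g^dP(t/g)$ lifts to a monic polynomial $\widetilde P\in B[t]$. Choose $n$ with $p^{n-1}g^{-d}\in B_1$, and $b\in B$ with $\widetilde P(b)\in p^nB$. Then $P(b/g)\in pB_1$. In particular $b/g$ is integral over $B_1$, so it lies in $B_1$.
\end{proof}

A gerbe on the \'etale site of a coherent scheme is called \emph{constructible} if, over some \'etale covering, it has an object with constructible sheaf of automorphisms.

\begin{thm}\label{gerbe}
If $B$ is split, then every constructible gerbe $\ca T$ on $\spec(B[1/p])$ has a global object.
\end{thm}

\begin{proof}
Put $E=B[1/p]$. Take an affine \'etale covering $U$ of $\spec(E)$ and an object of $\ca T(U)$ with constructible sheaf of automorphisms $\ca G$. By Noetherian approximation and Noetherian induction, there are $f_1,\dots,f_r\in B$ generating the unit ideal of $E$ with the following property: over each $V(f_1,\dots,f_{i-1})\cap D(f_i)$, the scheme $U$ is finite and $\ca G$ is locally constant. We argue by induction on $r$. If $r=0$, then $E=0$. Otherwise put $f=f_1$. By \ref{stable} and induction, $\ca T$ has an object over $E/fE$.

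We first extend this object to a neighborhood of $V(f)$. Consider
\[
B_\infty=\colim_nB[f/p^n]^\hen=(B+fE)^\hen,\qquad J=fE\cdot B_\infty .
\]
Since $J=pJ$, it is a henselian ideal of $B_\infty$ and of $B_\infty[1/p]$. The ring $B/(B\cap fE)$ is henselian along $p$, so it equals $B_\infty/J$. Hence $B_\infty[1/p]/J=E/fE$. By \eqref{gabber}, $\ca T$ has an object over $B_\infty[1/p]$. It therefore has an object over $B[f/p^n]^\hen[1/p]$ for some $n$, which we fix.

Let $T$ be the blow-up of $\spec(B)$ along $(f,p^n)$. Its two charts and their intersection are the spectra of
\[
B_1=B[f/p^n],\qquad B_2=B[p^n/f],\qquad B_{12}=B[f/p^n,p^n/f].
\]
Put $E_i=B_i^\hen[1/p]$. We apply \eqref{gabber} to the direct image of $\ca T$ along $\spec(E)\to T$, once on $T$ and once on each $\spec(B_i^\hen)$. Zariski gluing on $T\otimes_BB/pB$ then yields
\[
\ca T(E)\simeq\ca T(E_1)\times_{\ca T(E_{12})}\ca T(E_2).
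\]
We already have an object over $E_1$. The spectra of $E_2$ and $E_{12}$ lie over $D(f)$, and they are simply connected by \ref{stable}. As $U$ is finite over $D(f)$, there is an object over $E_2$. Over $E_{12}$, the sheaf of isomorphisms between the two objects is locally isomorphic to $\ca G$. It is thus a finite \'etale covering, and it has a section. This section glues the two objects.
\end{proof}

\begin{cor}\label{cd}
Let $B$ be split, and let $h:\spec(B[1/p])\to\spec(B)$ be the inclusion. Then $H^q(\spec(B[1/p]),F)=0$ for every torsion sheaf $F$ and every $q\geq2$. Moreover, $\rr h_*\bb Z/n\bb Z=\bb Z/n\bb Z$ for every $n\geq1$.
\end{cor}

\begin{proof}
For $q=2$ and $F$ constructible, apply \ref{gerbe} to gerbes banded by $F$. The first assertion follows by taking colimits and by dimension shifting.

Let $B'$ be a strict localization of $B$ at a point of characteristic $p$. Then $B'/pB'$ is a local ring of the a.i.c.\ ring $B/pB$, so $B'$ is split. Thus $\spec(B'[1/p])$ is simply connected and has no cohomology in degrees $\geq2$. It is nonempty and connected, since $B'$ is local, $p$-torsion free and integrally closed in $B'[1/p]$.
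\end{proof}

\begin{lem}\label{neighborhood}
Let $B$ be split, and let $F$ be an abelian sheaf on $\spec(B[1/p])$. Let $B\to\ca V$ be a homomorphism to an a.i.c.\ valuation ring of height $1$ with $0<|p|<1$, and let $x$ be its generic point. Assume that $F_x\neq0$. Then there are $f\in B$ and $m\geq1$ with $|f|>|p|^m$, and a section of $F$ over $B[p^m/f]^\hen[1/p]$ whose germ at $x$ is nonzero.
\end{lem}

Here we use the unique extension of $B\to\ca V$ to $B_1=B[p^m/f]^\hen$.

\begin{proof}
A nonzero germ at $x$ extends to a standard \'etale neighborhood
\[
U=\spec\bigl(B[1/p][t,1/G]/(P)\bigr).
\]
After rescaling $t$ and changing $G$, we may assume that $P,G\in B[t]$, that $P$ is monic of degree $d$, and that $P'$ divides $G$. The point of $U$ over $x$ is a root $\tau\in\ca V$ of $P$ with $G(\tau)\neq0$. Choose $m$ with $|G(\tau)|>|p|^m$, and put $n=(d+3)(m+1)$.

Factor $P$ into linear factors modulo $p^n$. One of the resulting approximate roots $a\in B$ satisfies $|a-\tau|\leq|p|^{m+1}$. Put $f=G(a)$; then $|f|=|G(\tau)|>|p|^m$. In $B_1$, the element $P'(a)$ divides $p^m$, and $P(a)\in p^nB_1$. By Newton's lemma, $P$ has a root $b\in B_1$ with $b\equiv a\pmod{p^{m+1}}$.

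We have $G(b)\in f(1+pB_1)$, so $b$ defines a morphism $\spec(B_1[1/p])\to U$. The image of $b$ in $\ca V$ is a root of $P$ at distance less than $|P'(\tau)|$ from $\tau$. So it equals $\tau$, and we pull back the section from $U$.
\end{proof}

\section{A Criterion for Cohomological Descent}\label{sec:criterion}

\begin{para}\label{local}
We take the assumptions of \ref{setting} and the notation of \ref{points}. The points $\xi$ form a conservative family (\cite[VI.10]{AGT16}). The limit of the neighborhoods $V\to U$ of $\xi$ is $W\to X_{(s)}$, where $W$ is connected and simply connected. Hence $S=\lim U^V$ is an object of $\I_{Y\to X^Y}$, and $W=Y\times_{X^Y}S$ (\cite[3.18, 8.5]{He}). Moreover,
\[
\B_\xi=A,\qquad(\rr^q\psi_*\bb F)_\xi=H^q(W,\bb F).
\]
The ring $A$ is strictly henselian local, as $S$ is connected and integral over $X_{(s)}$.

A finite \'etale covering of $S_\eta$ has a section over $W$, and this section extends because $S_\eta$ is integrally closed in $W$. So $S_\eta$ is connected and simply connected. In particular it admits a morphism to $\spec(\Qb)$, which makes $A$ a $\Zb$-algebra. If $\xi$ is special, then $A$ is split and $\sqrt{pA}=\m A$.

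We factor $j:W\to S$ as $W\stackrel{u}{\to}S_\eta\stackrel{h}{\to}S$, and we put
\[
K=\tau_{\geq1}\rr u_*\Fp.
\]
Let $x$ be a geometric point of $S_\eta$, with image $z$ in $Z$, and put $Y_{(z)}=Y\times_ZZ_{(z)}$. The schemes $W_{(x)}$ and $Y_{(z)}$ are nonempty and connected, because $S_{(x)}$ and $Z_{(z)}$ are integrally closed in them. In particular $u_*\Fp=\Fp$. Since $S_\eta$ is integral over the pro-\'etale $Z$-scheme $Z\times_XX_{(s)}$, the scheme $W_{(x)}$ is a connected component of $W\times_{Y_{(s)}}Y_{(z)}$. So it is the pro-finite \'etale covering of $Y_{(z)}$ corresponding to the kernel of
\begin{equation}\label{monodromy}
\pi_1(Y_{(z)})\longrightarrow\pi_1(Y_{(s)}).
\end{equation}
\end{para}

\begin{lem}\label{stalk}
Let $\bb L$ be a sheaf of $\Fp$-modules on $\E_{Y\to X}$. The stalk of \eqref{descent} at $\xi$ is obtained by applying $\bb L_\xi\otimes_{\Fp}-$ to
\begin{equation}\label{localdescent}
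A/pA\longrightarrow\RG(\I_{W\to S},\OO/p\OO).
\end{equation}
\end{lem}

\begin{proof}
Let $\ca P$ be the inverse image of $\bb L$ under $\varepsilon$ as a presheaf. As a presheaf of sets, it is a colimit of presheaves represented by objects $U^V$. A morphism $T\to U^V$ is the same as a morphism $(T^\circ\to T)\to(V\to U)$ over $Y\to X$. This has two consequences. First, $\ca P$ is finitary and $\ca P(S)=\bb L_\xi$. Second, $\ca P(S)\to\ca P(T)$ is bijective if $T\in\I_{W\to S}$ is valuative and $T\to S$ is local. Indeed, $S$ and $T$ are then strictly local, while $W$ and $T^\circ$ are connected and simply connected.

By \ref{finitary}, the target of \eqref{descent} has stalk $\RG(S,(\ca P\otimes\ca O)^{\mathrm a})$. Let $\ca G$ be the kernel or the cokernel of the morphism of presheaves $\bb L_\xi\otimes\ca O\to\ca P\otimes\ca O$ on $\I_{W\to S}$. Cohomology commutes with direct sums, so it remains to show that $\RG(S,\ca G^{\mathrm a})=0$.

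Apply \ref{sheaf} to $Q=\RG(-,\ca G^{\mathrm a})$ and $\Phi=\Phi_{S'}$, where $S'$ is the closed point of $S$. Let $T$ be a valuative object. If $T\to S$ is not local, then $\Phi Q(T)=0$. If it is local, then $\Phi Q(T)=Q(T)=\ca G(T)=0$. Hence $\Phi Q=0$. As $S$ is strictly local, we get $Q(S)=\Phi Q(S)=0$.
\end{proof}

\begin{lem}\label{smooth}
Let $X'$ be a coherent smooth $X$-scheme. Let $\xi'$ be a point of the Faltings topos of $Y\times_XX'\to X'$ over $\xi$, with associated data $s'$, $W'$, $S'$, $K'$. Put $R=X'_{(s')}\times_{X_{(s)}}S$. Then $S'_\eta\to R_\eta$ is pro-finite \'etale and surjective, and $K'$ is the pullback of $K$.
\end{lem}

\begin{proof}
The scheme $R$ is a strict localization of the smooth $S$-scheme $X'\times_XS$. It is integrally closed in $R^\circ=R\times_SW$ by \cite[3.17, 3.18]{He}. So $R^\circ$ is connected, and $W'$ is its universal covering. It suffices to show that every finite \'etale covering $V$ of $R^\circ$ splits \'etale locally on $R_\eta$. The last assertion then follows from smooth base change.

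Spread $V$ out to a covering of degree $d$ of $U^\circ$, where $U$ is a smooth affine $S$-scheme and $R\to U$ is pro-\'etale. Its class is a section $c$ of the first direct image of the symmetric group $\mathfrak S_d$ along $U^\circ\to U_\eta$. By smooth base change \cite[XVI.1.2]{SGA4}, this sheaf is the pullback of $\rr^1u_*\mathfrak S_d$. Thus $c$ is locally constant on the geometric fibres of $U_\eta\to S_\eta$.

Choose a section $\sigma:S\to U$ which meets the closed fibre in the same connected component as the closed point of $R$. Since $W$ is simply connected, $c$ is trivial along $\sigma$. Given a point $x'$ of $R_\eta$, choose a local morphism $T\to R$, with $T$ valuative, whose generic point lies over $x'$. This morphism and $\sigma$ give two sections of $U\times_ST\to T$ in the same connected component. As $U\times_ST$ is normal with finitely many irreducible components, that component has connected generic fibre. Hence $c$ is trivial at $x'$.
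\end{proof}

\begin{thm}\label{criterion}
The four conditions of {\rm\ref{main}} are equivalent, and in {\rm(4)} it suffices to take $X'=\bb A^2_X$.
\end{thm}

\begin{proof}
Fix a special point $\xi$. Condition (3) at $\xi$ says that $K$ vanishes at the analytic points. By \ref{cd}, there is an exact triangle $\Fp\to\rr j_*\Fp\to\rr h_*K$ on $S$.

Let $(\Phi,N)$ be as in \ref{unit}. We have $\Phi(S,\Fp)=A\otimes N$. For $\Phi^\red$, this holds because $A/\m A$ is perfect. For $\Phi^\al$, it is the almost acyclicity of pre-perfectoid algebras \cite[8.11]{He}. By \ref{formula}, we obtain an exact triangle
\begin{equation}\label{triangle}
A\otimes_{\Zb}N\longrightarrow\RG(\I_{W\to S},\OO\otimes_{\Zb}N)\longrightarrow\Phi(S,\rr h_*K),
\end{equation}
whose first arrow is the canonical one.

\smallskip
(3)$\Rightarrow$(1). Let $T$ be a valuative object of $\I_{S_\eta\to S}$. Either $p$ is invertible on $T$, or the closed point of $T_\eta$ is an analytic point of $S_\eta$. In the latter case $\RG(T_\eta,K)=0$. By \ref{unit}, the sheaf $\Phi K_\I$ of \ref{sheaf} vanishes on $T$ in both cases. The same is true for $\Phi=\Phi_{S_0}$. Therefore
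\begin{equation}\label{vanishing}
\Phi(S,\rr h_*K)=0\qquad\text{for }\Phi\in\{\Phi^\al,\Phi^\red,\Phi_{S_0}\}.
\end{equation}
By \eqref{triangle} and \eqref{devissage}, the morphism \eqref{localdescent} is an isomorphism. At a point which is not special, both of its sides vanish. So \eqref{descent} is an isomorphism for sheaves of $\Fp$-modules, by \ref{stalk}. Both sides of \eqref{descent} are exact in $\bb L$, commute with filtered colimits, and kill torsion prime to $p$. This gives (1).

\smallskip
(1)$\Rightarrow$(2) is trivial.

\smallskip
(2)$\Rightarrow$(3). By \ref{stalk} and \eqref{triangle}, the complex $\RG(\I_{S_\eta\to S},K_\I\otimes\OO)$ is almost zero. Suppose that $F=H^q(K)$ has a nonzero stalk at an analytic point $x$, given by $A\to\ca V$. Take $q$ minimal with this property. For $i<q$, the sheaf $H^i(K)_\I\otimes\OO$ vanishes on valuative objects as above, so it is zero. Hence $H^0(\I_{S_\eta\to S},F_\I\otimes\OO)$ is almost zero. We construct a section contradicting this.

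Take $f$, $m$ and a section $e$ as in \ref{neighborhood}. By \ref{split}, there is $g\in A$ with $g^m\equiv f\pmod{p^m}$. Then $|g|>|p|$ in $\ca V$. The object $S$ is covered by
\[
S_1=\overline{\spec(A[p^m/f]^\hen)},\qquad S_2=\overline{\spec(A[f/p^m])},\qquad S_\eta,
\]
where the bars denote integral closure in the generic fibre. Consider the section $e\otimes g$ on $S_1$ and the zero sections on $S_2$ and $S_\eta$.

By \ref{finitary}, their compatibility can be tested on valuative objects $T$. If $p$ is invertible on $T$, there is nothing to check. Otherwise $T$ does not map to $S_\eta$, and it has at most one $S$-morphism to $S_1$. If $T$ maps to $S_2$, then $g\in p\ca O(T)$. So the three sections glue. The value of the glued section on $\ca V$ is $e_x\otimes g\in F_x\otimes\ca V/p\ca V$. It is not killed by $\m$, since $|g|>|p|$.

\smallskip
(3)$\Rightarrow$(4). Analytic points map to analytic points, so (3) passes to $X'$ by \ref{smooth}. We may therefore assume that $X'=X$. Since $S$ is strictly local, \eqref{vanishing} gives $\RG(S_\eta,K)=\Phi_{S_0}(S,\rr h_*K)=0$. Hence $\RG(W,\Fp)=\Fp$.

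\smallskip
(4)$\Rightarrow$(3). Let $\xi'$ and $\xi''$ be the images of $\xi$ under the zero sections of $\bb A^1_X$ and $\bb A^2_X$. They give morphisms $S''\to S'\to S$. The scheme $R$ of \ref{smooth} for $\xi'$ is the henselization of $\spec(A[t])$ along $(p,t)$. We first prove the following claim.

\smallskip
\emph{If a torsion sheaf $F$ on $S_\eta$ satisfies $\RG(S'_\eta,F)=0$, then $F_x=0$ at every closed point $x$ of $S_\eta$.}

\smallskip
The field $\kappa(x)$ is algebraically closed by \ref{stable}. Let $\ca V$ be a valuation ring of $\kappa(x)$ dominating $A$. The henselization of $\bb A^1_{\ca V}$ at the origin of its closed fibre is irreducible, and it maps to $R$. Hence the points $t=0$ and $t=p$ lie in the same connected component of the fibre $R_x$. By \ref{smooth}, they lift to points $x_0$ and $x_1$ in one connected component of the fibre $S'_x$.

Since $S_\eta$ is connected and simply connected, the sections $t=0$ and $t=p$ of $R_\eta\to S_\eta$ lift to sections $\sigma_0,\sigma_1$ of $S'_\eta\to S_\eta$ through $x_0,x_1$. These sections are disjoint. Their existence also shows that $H^0(S_\eta,F)=0$. Consider the closed subscheme
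\[
C=\sigma_0(S_\eta)\cup S'_x\cup\sigma_1(S_\eta)\subseteq S'_\eta .
\]
By \ref{cd}, the map $H^1(S'_\eta,F)\to H^1(C,F)$ is surjective, so $H^1(C,F)=0$. The Mayer--Vietoris sequence shows that $H^0(S'_x,F_x)\to F_x\oplus F_x$, given by evaluation at $x_0$ and $x_1$, is surjective. Its image is the diagonal. Thus $F_x=0$, which proves the claim.

Now let $F=H^q(K)$. We have $H^{>0}(W'',\Fp)=0$ by (4). The Leray spectral sequence for $W''\to S''_\eta$ degenerates by \ref{cd}, so \ref{smooth} gives $\RG(S''_\eta,F)=0$. By the claim applied to $\xi'$, the sheaf $F$ vanishes at all closed points of $S'_\eta$. The support of a section is closed, so $F$ has no nonzero section on any closed subscheme of $S'_\eta$. The same then holds on $R_\eta$.

Suppose that $F_x\neq0$ at an analytic point given by $A\to\ca V$. Take $f$, $m$ and $e$ as in \ref{neighborhood}. Let $B$ be the quotient of $\ca O(R)/(tf-p^m)$ by its $p$-power torsion. It is henselian along $p$, so it receives a homomorphism from $A[p^m/f]^\hen$. The map $A\to\ca V$ extends to $B$ by $t\mapsto p^m/f$, since $|p^m/f|<1$. So $e$ gives a nonzero section of $F$ on the closed subscheme $\spec(B[1/p])$ of $R_\eta$. This is a contradiction.
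\end{proof}

\section{Toroidal Boundaries and Normal Surfaces}\label{sec:classes}

\begin{para}
We keep the notation of \ref{local}. A \emph{covering datum} consists of an \'etale surjection $U\to Z$ of coherent schemes and a finite \'etale scheme $V$ over $Y\times_ZU$, subject to one condition. For each geometric point $z$ of $Z$, the finite \'etale $Y_{(z)}$-schemes obtained from the various liftings of $z$ to $U$ must be isomorphic. We write $V_{(z)}$ for any of them. No cocycle condition is imposed.
\end{para}

\begin{prop}\label{gluing}
Assume that the boundary has a normal Noetherian open neighborhood in $Z$. Let $(U,V)$ be a covering datum, and let $\xi$ be a special point. Then $V_{(z)}$ splits over $W_{(x)}$ for every geometric point $x$ of $S_\eta$ with image $z$.
\end{prop}

\begin{proof}
For $Z'$ \'etale over $Z$, let $\ca T(Z')$ be the groupoid of finite \'etale schemes over $Y\times_ZZ'$ which are isomorphic to $V_{(z)}$ over $Y_{(z)}$ for every geometric point $z$ of $Z'$. Isomorphisms over $Y_{(z)}$ spread out, so $\ca T$ is a gerbe.

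The sheaf of automorphisms of $V$ is the direct image of a finite locally constant sheaf on $Y\times_ZU$. Near the boundary, it embeds in the direct image of a constant finite sheaf under a finite normalization morphism. So $\ca T$ is constructible.

By \ref{gerbe}, the pullback of $\ca T$ to $S_\eta$ has a global object. This object defines a finite \'etale $W$-scheme whose restriction to each $W_{(x)}$ is the pullback of $V_{(z)}$. It splits, because $W$ is connected and simply connected.
\end{proof}

\begin{para}\label{reduction}
To prove \ref{main-classes}, it suffices to establish two statements:
\begin{enumerate}
\item[(a)] For every special $\xi$ and every $x$, the scheme $W_{(x)}$ is the universal covering of $Y_{(z)}$.
\item[(b)] For every $z$, the universal covering of $Y_{(z)}$ has no higher cohomology with coefficients $\bb Z/n\bb Z$.
\end{enumerate}
Indeed, they imply \ref{main}.(3). At a special point they give $\rr u_*\bb Z/n\bb Z=\bb Z/n\bb Z$, and so $H^{>0}(W,\bb Z/n\bb Z)=0$ by \ref{cd}. At any other point, $S_\eta$ is strictly local and $W=W_{(x)}$ for its closed point $x$. Then $W$ is the universal covering of $Y_{(z)}$, and (b) gives the same vanishing. Every finite locally constant sheaf $\bb F$ is constant on $W$, so $\rr^q\psi_*\bb F=0$ for $q>0$.
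\end{para}

\begin{thm}\label{toroidal}
Statements {\rm(a)} and {\rm(b)} hold in the case {\rm\ref{main-classes}.(1)}.
\end{thm}

\begin{proof}
Both are trivial for $z\in Y$. Let $\mathscr M$ be the log structure of $Z_0$. For $z\in Z_0$, let $M_z$ be the free abelian group $\mathscr M_z^{\mathrm{gp}}/\ca O_z^\times$. As $Z$ has characteristic $0$, the purity theorems of Fujiwara--Kato (\cite[4.7, 7.4, 7.6]{Ill02}) give (b) and the formula
\[
\pi_1(Y_{(z)})=\mathrm{Hom}(M_z,\widehat{\bb Z}(1)).
\]

Cover $Z_0$ by finitely many affine \'etale $U_i$ with charts $P_i$ such that $P_i^{\mathrm{gp}}$ is free of rank $r_i$. Choose $r\geq r_i$ for all $i$, and fix $n\geq1$. On $Y\times_ZU_i$, take $n^{r-r_i}$ copies of the covering which extracts $n$-th roots of a basis of $P_i^{\mathrm{gp}}$. On $Y$, take the split covering of degree $n^r$.

Since $P_i^{\mathrm{gp}}\to M_z$ is surjective, each of these coverings restricts on $Y_{(z)}$ to a union of copies of the connected covering with group $\pi_1(Y_{(z)})/n$. They all have degree $n^r$, so they form a covering datum. Applying \ref{gluing} for all $n$ gives (a).
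\end{proof}

\begin{thm}\label{surfaces}
Statements {\rm(a)} and {\rm(b)} hold in the case {\rm\ref{main-classes}.(2)}.
\end{thm}

\begin{proof}
Let $D$ be the reduced boundary. Let $\Sigma\subseteq D$ be the finite set of points where $Z$ or $D$ is singular. Outside $\Sigma$, statement (b) is a case of \ref{toroidal}.

Let $z\in\Sigma$, and let $\widetilde Z\to Z_{(z)}$ be a resolution with exceptional curves $C_i$. Mumford's numerical pullback gives an effective divisor $\Delta=m\widetilde D+\sum a_iC_i$ with $m,a_i>0$ and $\Delta\cdot C_i=0$, where $\widetilde D$ is the strict transform of $D$. We take the same $m$ for all $z\in\Sigma$. The complement of $\Delta$ is $Y_{(z)}$.

By proper base change, the class of $\Delta$ in $H^2(\widetilde Z,\mu_n)=\bigoplus_i\bb Z/n\bb Z$ vanishes. So its class with supports lifts to the finite group $H^1(Y_{(z)},\mu_n)$. Choosing compatible lifts, we obtain $\mu_n$-torsors $Y_n\to Y_{(z)}$, whose limit $Y_\infty$ is a torsor under $\Gamma=\widehat{\bb Z}(1)$. Locally on $\widetilde Z$, it differs from the Kummer torsor of an equation of $\Delta$ by a torsor which extends across $\Delta$.

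\smallskip
\emph{Proof of {\rm(b)} at $z\in\Sigma$.} Let $L$ be a finite locally constant abelian sheaf on $Y_{(z)}$. Consider the restriction to $\Delta$ of the derived direct image of $L$ along $Y_\infty\to\widetilde Z$. Locally, and after a pro-finite \'etale covering, it is the complex of nearby cycles for an equation of $\Delta$. It is therefore constructible (\cite[Th.\ finitude, 3.2]{SGA45}). By proper base change, the groups $H^q(Y_\infty,L)$ are finite.

The scheme $Y_{(z)}$ is affine, by the Hartshorne--Lichtenbaum theorem and Serre's criterion. So each $Y_n$ is a limit of affine surfaces, and it has cohomological dimension at most $2$. Let $q\geq2$, and choose $n$ such that $n\Gamma$ acts trivially on $H^q(Y_\infty,L)$. The Hochschild--Serre spectral sequence gives
\[
H^q(Y_\infty,L)\cong H^1(n\Gamma,H^q(Y_\infty,L))\hookrightarrow H^{q+1}(Y_n,L)=0.
\]
The universal covering of $Y_{(z)}$ is a limit of connected components of schemes $Y_\infty\times_{Y_{(z)}}V$, with $V$ finite \'etale. Taking for $L$ the direct images of constant sheaves on such $V$, we see that its cohomology vanishes in degrees $\geq2$. It also vanishes in degree $1$, which proves (b).

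\smallskip
\emph{Proof of {\rm(a)}.} Let $n$ be a multiple of $m$. Spread each $Y_n$ out to an \'etale neighborhood of $z$ having a single point over $\Sigma$, in which every component of the boundary passes through that point. On a Zariski covering of $Z\setminus\Sigma$, take the torsors of $n$-th roots of $g^m$, where $g$ is a local equation of $D$. All these torsors have residue $m$ along $D\setminus\Sigma$, so they form a covering datum. Applying \ref{gluing} for all $n$ gives (a) at the points not lying over $\Sigma$.

Now let $z\in\Sigma$, and let $V$ be a finite \'etale covering of $Y_{(z)}$ of degree $d$. Spread it out to an affine \'etale neighborhood $U$ of $z$ with a single point $z'$ over $\Sigma$. By the preceding paragraph, the pullback of $V$ splits \'etale locally on the quasi-compact scheme $S_\eta\times_Z(U\setminus\{z'\})$. By a limit argument, the same holds with $S_\eta$ replaced by $Z_1=(X_1^{Y_1})_\eta$, for some neighborhood $Y_1\to X_1$ of $\xi$.

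The scheme $Z_1$ is normal and Noetherian. Take $V$ over $Z_1\times_ZU$, and the split covering of degree $d$ over $Z_1\times_Z(Z\setminus\{z\})$. A geometric point of $Z_1$ over $z$ has a unique lifting to this \'etale covering, so we have a covering datum for $Y_1\to X_1$. By \ref{gluing}, $V$ splits over $W_{(x)}$ for every $x$ over $z$. As $V$ was arbitrary, (a) follows.
\end{proof}

\section{Counterexamples}\label{sec:counter}

We fix an isomorphism $\Qb\cong\bb C$. By Artin's comparison theorem \cite[XVI.4]{SGA4}, the finite coverings of $Y_{(z)}$ and their cohomology can be computed on a small analytic neighborhood of a closed point $z$.

\begin{prop}\label{cone}
Let $X=\bb A^d_{\Zb}$ with $d\geq3$. Let $Y\subseteq X_\eta$ be the locus where $g=t_1^2+\dots+t_d^2$ is invertible. Then the conditions of {\rm\ref{main}} fail.
\end{prop}

\begin{proof}
Let $s$ and $z$ be the origins of the special and generic fibres. Let $x$ be a point of $S_\eta$ lying over the zero section; it is analytic. Near $z$, the space $Y(\bb C)$ has the homotopy type of a bundle over the circle with fibre the sphere $\bb S^{d-1}$. So the universal covering of $Y_{(z)}$ is obtained by extracting all roots of $g$. These roots exist on $W$, so $W_{(x)}$ is that universal covering. Hence $H^{d-1}(W_{(x)},\Fp)=\Fp$, and \ref{main}.(3) fails.
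\end{proof}

\begin{para}\label{pinch}
Consider the ring
\[
C=\{g\in\Qb[a,b]\ |\ g(a,0)=g(a^p,1)\}.
\]
It contains $(1-b)a^p+ba$ and the ideal generated by $w=b(b-1)$. So $\Qb[a,b]$ is finite over $C$, and $C$ is of finite type over $\Qb$. Put $Z=\spec(C)$. Let $D\subseteq Z$ be the image of the line $a=0$, and put $Y=Z\setminus D$. Then $Z$ is integrally closed in $Y$.

Let $z$ be the common image of $(0,0)$ and $(0,1)$. Away from $z$, the boundary $D$ is a smooth divisor in the smooth locus of $Z$. Near $z$, the space $Y(\bb C)$ is homotopy equivalent to the mapping cylinder of a map of degree $p$ between circles, hence to a circle. So $\pi_1(Y_{(z)})=\widehat{\bb Z}$ is generated by the meridian $\gamma_1$ at $(0,1)$, and the meridian at $(0,0)$ is $\gamma_0=\gamma_1^p$. Statement \ref{reduction}.(b) holds at every point of $Z$.

Choose generators $g_1,\dots,g_r$ of the $\Qb$-algebra $C$ in $\Zb[a,b]$. Put $X_1=\spec(\Zb[pg_1,\dots,pg_r])$. Let $X_2$ be the closure in $\bb P^1_{X_1}$ of the graph of $w/p:Z\to\bb P^1$.
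\end{para}

\begin{prop}\label{model}
The conditions of {\rm\ref{main}} fail for $Y\to X_1$ and hold for $Y\to X_2$.
\end{prop}

\begin{proof}
The morphism $\bb A^2_{\Zb}\to X_1$ contracts the special fibre to a point $s$. So $H=\spec(\Zb[a,b]^\hen)$ maps to $X_{1,(s)}$. The sections $(0,0)$ and $(0,1)$ of $H$ have the same image there. Let $x$ be a point of $S_\eta$ over this image; it is analytic and lies over $z$.

Take a torsor under a finite group on $Y_{(s)}$, and pull it back to $H_\eta[1/a]$. Its ramification index is constant along the connected divisor $a=0$ of $H_\eta$. Therefore $\gamma_1$ and $\gamma_0=\gamma_1^p$ have the same order in every finite quotient of $\pi_1(Y_{(s)})$. This order is then prime to $p$, so the kernel of \eqref{monodromy} contains $\bb Z_p$. Thus $H^1(W_{(x)},\Fp)\neq0$.

Now let $s$ be a geometric point of the special fibre of $X_2$, and put $Z'=Z\times_{X_2}X_{2,(s)}$. We claim that $D$ is the zero locus of a function $\varphi$ on $Z'$. If $p/w$ is regular at $s$, then $w$ is invertible on $Z'$, and we take $\varphi=a$.

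Otherwise $w/p$ is regular at $s$. Hensel's lemma then gives $c\in p\ca O(X_{2,(s)})$ with $c(c-1)=w$. The scheme $\bb A^2\times_ZZ'$ is the disjoint union of the parts $b=c$ and $b=1-c$. They contain the preimages of the lines $b=0$ and $b=1$ respectively. The function equal to $a^p$ on the first part and to $a$ on the second descends to the required $\varphi$.

The Kummer character of $\varphi$ is injective on each local group $\widehat{\bb Z}$ along $D$. So \eqref{monodromy} is injective at every point, and \ref{main}.(3) holds.
\end{proof}

\section{Faltings' Comparison Theorem for Open Varieties}\label{sec:comparison}

\begin{thm}\label{comparison}
Let $\ca V$ be an a.i.c.\ valuation ring extension of $\Zb$, and let $X$ be a proper $\ca V$-scheme of finite presentation. Let $Y\subseteq X_\eta$ be a quasi-compact open subscheme satisfying the conditions of {\rm\ref{main}}. For every finite locally constant abelian sheaf $\bb F$ on $Y_\et$, the canonical morphisms
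\[
\RG(Y_\et,\bb F)\otimes^{\mathrm L}_{\bb Z}\ca V\longrightarrow\RG(\I_{Y\to X^Y},\bb F_\I\otimes_{\bb Z}\OO)\longleftarrow\RG(\E_{Y\to X},\psi_*\bb F\otimes_{\bb Z}\B)
\]
are isomorphisms.
\end{thm}

\begin{proof}
We have $\varepsilon^{-1}\psi_*\bb F=\bb F_\I$ by \cite[11.2]{He}. So the second morphism is an isomorphism by \ref{main}.(1).

The first morphism is defined by the equality $\RG(Y_\et,\bb F)=\RG(\I_{Y\to X^Y},\bb F_\I)$ of \ref{KI}. By d\'evissage, we may assume that $p\bb F=0$. By \eqref{devissage} and \ref{formula}, it suffices to show that
\[
\RG(Y_\et,\bb F)\otimes_{\Fp}(\ca V\otimes_{\Zb}N)\longrightarrow\Phi(X^Y,\rr j_*\bb F)
\]
is an isomorphism for both pairs $(\Phi,N)$ of \ref{unit}, where $j:Y\to X^Y$ is the inclusion.

The morphism $g:X^Y\to\spec(\ca V)$ is the composition of an integral morphism and a proper morphism of finite presentation. So the target equals $\Phi(\spec(\ca V),\rr g_*\rr j_*\bb F)$. The complex $\rr g_*\rr j_*\bb F$ is a derived direct image from $\spec(\ca V[1/p])$, and we conclude by \ref{unit}.
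\end{proof}

In the cases of \ref{main-classes}, we have $\rr\psi_*\bb F=\psi_*\bb F$. The resulting isomorphism is then Faltings' comparison morphism, induced by $\psi_*\bb F\to\psi_*\bb F\otimes\B$.

\end{document}
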